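\documentclass[aps,pra,twocolumn,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Edge-to-core transition in dual-species Bose-Einstein condensates of $^{23}$Na and $^{41}$K}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a minority Bose-Einstein condensate (BEC) sits inside a large trapped host condensate, for any repulsive interspecies interaction. Within Gross-Pitaevskii theory in two and three dimensions, we prove that it occupies the minima of an effective potential, with an error bound that is uniform in the atom numbers. For parameters such as those of $^{23}$Na-$^{41}$K, the ground state jumps from the edge of the host to its interior at a critical atom number $N_*$. In three dimensions the jump survives gravitational sag, and a barrier protects the edge state. In two dimensions the barrier is absent, and $N_*$ is independent of the host atom number and the in-plane trap frequencies. For a planar model of the oblate $^{23}$Na-$^{41}$K experiment, we obtain $43<N_*<210$ at the background scattering length and $N_*<880$ at every repulsive one. This reconciles the expected onset of $^{41}$K condensation at the edge with the observed $^{41}$K core.
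\end{abstract}

\maketitle

\section{INTRODUCTION}

Two condensates that share a trap can overlap, separate, or enclose one another~\cite{HoShenoy,Timmermans}, and Feshbach resonances allow these arrangements to be selected in the laboratory~\cite{Chin}. The arrangement matters for the association of polar molecules, which needs overlap, and for shell-shaped superfluids, which need one species to stay on the surface of the other~\cite{Wolf}.

Two criteria are used to decide whether a minority species sinks or floats. A dilute impurity feels its own trap plus the mean field of the host, so the outcome depends on the interspecies coupling~\cite{LeeKL}. A large drop obeys Timmermans' buoyancy rule, which neglects surface energy and involves only the intraspecies couplings~\cite{Timmermans,Bhongale}. Its counterpart for comparable populations in a common trap has been established rigorously~\cite{Goldman}. Between these limits, self-localized impurities have been treated in a locally uniform host~\cite{Cucchietti}, and the crossover from Townes solitons to droplets has been computed in a uniform planar bath~\cite{Bakkali}. Simulations have shown that surface tension can keep a dense drop afloat~\cite{Ruban}, and that the trap strength needed to center a bubble with quantum fluctuations depends on its atom number~\cite{Edler}.

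For $^{23}$Na-$^{41}$K, the two criteria disagree. Chang \textit{et al.} produced dual BECs of this mixture in an oblate trap and located its Feshbach resonances~\cite{Chang}, and Feshbach molecules have since been formed~\cite{LeeS}. They noted that $^{41}$K should begin to condense on the boundary of the $^{23}$Na BEC, yet they found it at the center, and they left the explanation open.

Here, we solve the ground-state problem across the whole range between the two criteria, in the Thomas-Fermi (TF) limit of the host. We show that the minority condensate relocates abruptly at a critical atom number, which we express through a single trap-independent function. We bound this number from both sides, uniformly in the interspecies scattering length, and we show that the relocation is activated in three dimensions but not in two. To our knowledge, these results are new. They extend the structure observed in Ref.~\cite{Chang} at one interaction strength to a phase diagram for all repulsive strengths. The work is analytical and contains no new measurements.

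\section{TRAPPED MIXTURE}

We consider $N_1$ host atoms and $N_2$ minority atoms in dimension $d=2$ or $3$, with masses $m_i$ and couplings $g_{ij}>0$. The host trap is harmonic and may be anisotropic. The minority trap is $\alpha$ times as stiff, as for a common optical trap, and may be displaced. We define
\begin{equation}
\kappa=\frac{m_1}{m_2},\quad \beta=\sqrt{\frac{g_{22}}{g_{11}}},\quad \gamma=\frac{g_{12}}{g_{11}},\quad \nu=\frac{d-2}{2}.
\end{equation}
The mixture is immiscible for $\gamma>\beta$.

Let $\mu$, $n_0=\mu/g_{11}$, and $R_i$ be the TF chemical potential, peak density, and radii of the host alone. We measure positions $y$ in units of $\xi=\hbar/\sqrt{2m_1\mu}$ and densities in units of $n_0$. The small parameter is $\epsilon=\xi/R$, where $R$ is the geometric mean of the $R_i$. In the slow coordinates $X_i=\xi y_i/R_i$, the TF density and the minority trap are
\begin{equation}
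\rho=(1-|X|^2)_+,\qquad V=\alpha|X-\zeta\hat n|^2 .
\end{equation}
Here, $\hat n$ is a unit vector and $0\le\zeta<1$ is the differential sag. The Gross-Pitaevskii (GP) energy, in units of $\mu n_0\xi^d$, is
\begin{align}
E=\int\Big[&|\nabla\psi|^2+|X|^2|\psi|^2+\tfrac12|\psi|^4+\kappa|\nabla\phi|^2\nonumber\\
&+V|\phi|^2+\gamma|\psi|^2|\phi|^2+\tfrac12\beta^2|\phi|^4\Big]dy,
\end{align}
with the constraints
\begin{equation}
\int|\psi|^2=\int\rho,\qquad \int|\phi|^2=M\equiv\frac{N_2}{n_0\xi^d}.
\end{equation}
Ground states exist because both traps are confining.

Let $E_1$ be the ground-state energy of the host alone. We study the energy per added atom, $e=(E-E_1)/M$, and its minimum $e_0$. Averages over the minority cloud are written $\langle f\rangle=M^{-1}\int f|\phi|^2$. Constants $C$ and $c$ depend on $\kappa,\alpha,\beta,\gamma,\zeta$ and the trap anisotropy, but never on $\epsilon$ or $M$.

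The positive ground state $\eta$ of the host alone solves
\begin{equation}
-\Delta\eta=(w-\eta^2)\eta,\qquad w=\mu_\epsilon-|X|^2 ,
\label{host}
\end{equation}
and satisfies
\begin{equation}
\sup|\eta^2-\rho|\le C\epsilon^{2/3}.
\label{profile}
\end{equation}
Estimates of this type are known~\cite{Karali}, and we include a short proof. First, $0<\mu_\epsilon\le 2E_1/\int\rho\le C$. Take a ball of radius $\ell=\epsilon^{-1/3}$ about any point $y_0$, and let $b=1-|y-y_0|^2/\ell^2$. At the maximum of $b\eta$ in the ball,
\[
\frac{\Delta\eta}{\eta}\le\frac{2|\nabla b|^2}{b^2}-\frac{\Delta b}{b}\le\frac{14}{\ell^2b^2}.
\]
Equation~(\ref{host}) then gives $\eta(y_0)^2\le\max w_++14/\ell^2$. Next, let $f$ be the first Dirichlet eigenfunction of the ball, with $f(y_0)=\max f=1$. At the minimum of $\eta/f$ we have $-\Delta\eta/\eta\le C/\ell^2$, and hence $\eta(y_0)^2\ge\min w-C/\ell^2$. Since $w_+$ varies by at most $C\epsilon\ell$ over the ball, $|\eta^2-w_+|\le C\epsilon^{2/3}$ everywhere.

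To fix $\mu_\epsilon$, let $\chi$ vanish for $w\ge-1/2$ and equal one for $w\le-1$, with $|\nabla\chi|\le C\epsilon$. Multiplying Eq.~(\ref{host}) by $\chi^2\eta$ gives $\frac12\int\chi^2\eta^2\le\int|\nabla\chi|^2\eta^2$. Thus only a fraction $C\epsilon^2$ of the atoms lies in $w\le-1$. The normalization now forces $\mu_\epsilon=1+O(\epsilon^{2/3})$, which proves Eq.~(\ref{profile}).

Taking moduli does not raise $E$ or change any average $\langle f\rangle$, so we write $\psi=\eta u$ and $\phi=v$ with $u,v\ge0$. Integration by parts with Eq.~(\ref{host}) gives the Lassoued-Mironescu splitting~\cite{Lassoued},
\begin{equation}
E-E_1=F_{\eta^2}[u,v]+\int Vv^2,
\label{split}
\end{equation}
where, for a background density $p\ge0$,
\begin{align}
F_p[u,v]=\int\Big[&p|\nabla u|^2+\tfrac12p^2(1-u^2)^2+\kappa|\nabla v|^2\nonumber\\
&+\gamma p\,u^2v^2+\tfrac12\beta^2v^4\Big]dy.
\end{align}
Replacing $u$ by $\min(u,1)$ does not increase $F_p$.

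\section{DROPLET ENERGY}

The energy per minority atom in a uniform bath is
\begin{equation}
h(M)=\inf\Big\{\frac{F_1[u,v]}{M}:\int v^2=M\Big\},
\end{equation}
where $0\le u\le1$ and $1-u,\,v\in H^1(\mathbb R^d)$. For a constant background $r>0$, the substitution
\begin{equation}
(u,v)\to\big(u(\sqrt r\,y),\ \sqrt r\,v(\sqrt r\,y)\big)
\label{rescale}
\end{equation}
shows that
\begin{equation}
\inf_{\int v^2=M}F_r/M=r\,h(Mr^\nu).
\label{scaling}
\end{equation}

Every pair is a dilation of a pair with $\int v^2=1$. Along such a family, $F_1/M=P+TM^{-2/d}$, where $P$ and $T\ge0$ are the potential and gradient energies at unit atom number. Therefore $h$ is a concave, nondecreasing function of $M^{-2/d}$. In particular, it is continuous and nonincreasing in $M$. Taking $u=1$ and a broad $v$ gives $h\le\gamma$, and we set $h(0)=\gamma$.

For a lower bound, fix $0<\lambda\le\gamma$ and put $q=1-u^2$ and $n=v^2$. The potential part of the integrand of $F_1-\lambda M$ is at least
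\[
\tfrac12q^2-\lambda qn+\tfrac12\beta^2n^2=\tfrac12(q-\beta n)^2-(\lambda-\beta)qn .
\]
For $\lambda\le\beta$ this is nonnegative, so $h\ge\min(\beta,\gamma)$. For $\lambda>\beta$ it is at least $-(\lambda^2-\beta^2)n^2/2$, and also at least $-(\lambda-\beta)n$. A geometric mean of the two bounds shows that it is at least
\[
-(\lambda-\beta)\big[(\lambda+\beta)/2\big]^{2/d}\,n^{1+2/d}.
\]
The sharp Gagliardo-Nirenberg inequality~\cite{Weinstein} states that
\[
\int v^{2+4/d}\le\Big(1+\frac2d\Big)\Big(\frac{M}{M_Q}\Big)^{2/d}\int|\nabla v|^2 .
\]
Here, $M_Q=\int Q^2$, and $Q$ is the positive decaying solution of $\Delta Q-Q+Q^{1+4/d}=0$. For $d=2$, $M_Q\simeq11.70$. It follows that $h(M)\ge\lambda$ whenever
\begin{equation}
M\le M_-(\lambda)=\frac{2M_Q}{\lambda+\beta}\left[\frac{\kappa}{(1+2/d)(\lambda-\beta)}\right]^{d/2}.
\label{lowerM}
\end{equation}

In the miscible case, $h\equiv\gamma$. In the immiscible case, $h=\gamma$ for $M\le M_0\equiv M_-(\gamma)$, and concavity makes $h$ strictly decreasing wherever $h<\gamma$. Moreover, $h\to\beta$ as $M\to\infty$. To see this, take $u=0$ and $v^2=1/\beta$ in a large ball, let $v$ fall to zero in a shell of unit width, and let $u$ rise to one in the next shell. This pair has $uv=0$ and $F_1=\beta M+O(M^{1-1/d})$, independently of $\gamma$.

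We define
\begin{equation}
M_c(\lambda)=\inf\{M>0:h(M)<\lambda\}.
\end{equation}
It vanishes for $\lambda>\gamma$ and is infinite for $\lambda\le\min(\beta,\gamma)$. For $\beta<\lambda<\gamma$, it is the unique solution of $h(M)=\lambda$.

\section{EFFECTIVE POTENTIAL}

Equation~(\ref{scaling}) suggests that the minority atoms move in the potential
\begin{equation}
U_M(X)=V(X)+\rho(X)\,h\big(M\rho(X)^\nu\big).
\end{equation}
Replacing $h$ by $\gamma$ gives the impurity criterion, and replacing it by $\beta$ gives the buoyancy rule. To justify $U_M$, we must control all competing states, including rings, films, and collections of droplets. The error will be measured by
\[
\delta=\big[\epsilon^d(1+M)\big]^{1/2d},
\]
which is comparable to $\epsilon^{1/2}+(N_2/N_1)^{1/2d}$.

\medskip
\noindent\textbf{Theorem 1.} \textit{Let $\delta\le c$. Every state satisfies}
\begin{equation}
e\ge\Big\langle V+\rho\,h\big(M\min\{\rho^\nu,\langle\rho^\nu\rangle\}\big)\Big\rangle-C\epsilon^{1/2}.
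\label{lower}
\end{equation}
\textit{For every $|X_0|\le1$, there is a state whose minority component is supported in $|X-X_0|\le C\delta$ and for which}
\begin{equation}
e\le U_M(X_0)+C\delta .
\label{upper}
\end{equation}
\textit{Consequently, $|e_0-\min U_M|\le C\delta$, and every ground state obeys}
\begin{equation}
\langle U_M-\min U_M\rangle\le C\delta .
\label{concentration}
\end{equation}

We use the convention $\rho^0=1$. The last statement follows from the first two, because the average in Eq.~(\ref{lower}) is at least $\langle U_M\rangle$ and the minima of $U_M$ lie in $|X|\le1$.

Both bounds rest on a sliding localization, in the spirit of Ref.~\cite{Conlon}, that we apply to the host and the minority together. Let $\Lambda_\tau$ be the cube of side $L\ge4d$ centered at $\tau$. Let $\theta_\tau$ be the smaller of one and the distance to the complement of $\Lambda_\tau$. For $0\le u\le1$, define
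\[
u_\tau=1-\theta_\tau(1-u),\quad v_\tau=\theta_\tau v,\quad M_\tau=\int v_\tau^2\le M .
\]
A bar denotes $L^{-d}\int d\tau$. The layer where $0<\theta_\tau<1$ fills at most a fraction $k=2d/L$ of the cube. Also $\overline{\theta_\tau\nabla\theta_\tau}=0$ and $u\le u_\tau\le1$. Hence, at every point,
\begin{align*}
\overline{|\nabla u_\tau|^2}&\le|\nabla u|^2+k(1-u^2)^2,\\
\overline{|\nabla v_\tau|^2}&\le|\nabla v|^2+kv^2,\\
\overline{(1-u_\tau^2)^2}&\le(1-u^2)^2,\\
\overline{u_\tau^2v_\tau^2}&\le(u^2+k)v^2,\\
\overline{v_\tau^4}&\le v^4,\qquad \overline{v_\tau^2}\ge(1-k)v^2 .
\end{align*}
Let $0\le p\le2$, and choose constants $r_\tau\ge0$ with $r_\tau\le\tilde p\equiv(p-k)_+$ throughout $\Lambda_\tau$. The integrand of $F_{r_\tau}[u_\tau,v_\tau]$ vanishes outside $\Lambda_\tau$ and increases with the background. We may therefore replace $r_\tau$ by $\tilde p(y)$ and then average. The cost of cutting the host is absorbed by $k\tilde p+\tilde p^2/2\le p^2/2$, which leaves
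\begin{equation}
\overline{F_{r_\tau}[u_\tau,v_\tau]}\le F_p[u,v]+CM/L .
\label{slide}
\end{equation}

To prove Eq.~(\ref{lower}), we truncate $u$ at one and take $L=\epsilon^{-1/2}$, $p=\eta^2$, and
\[
r_\tau=\min_{\Lambda_\tau}\big(\rho-k-\sup|\eta^2-\rho|\big)_+ .
\]
Since $|\nabla\rho|\le C\epsilon$, Eq.~(\ref{profile}) gives $\rho-C\epsilon^{1/2}\le r_\tau\le\rho$ on $\Lambda_\tau$. For every $y\in\Lambda_\tau$, it follows that
\[
M_\tau r_\tau^\nu\le M\min\{\rho(y)^\nu,\langle\rho^\nu\rangle\}.
\]
Write $G=\rho\,h(M\min\{\rho^\nu,\langle\rho^\nu\rangle\})$, so that $0\le G\le\gamma$. Equation~(\ref{scaling}) and the monotonicity of $h$ yield
\[
F_{r_\tau}[u_\tau,v_\tau]\ge M_\tau r_\tau h(M_\tau r_\tau^\nu)\ge\int v_\tau^2\,(G-C\epsilon^{1/2}).
\]
Averaging over $\tau$ and using Eqs.~(\ref{slide}) and (\ref{split}) proves Eq.~(\ref{lower}).

To prove Eq.~(\ref{upper}), set $r=\rho(X_0)$ and $H=r\,h(Mr^\nu)$, with $H=0$ if $r=0$. Take $L=1/\delta$ and $D=L(1+M)^{1/d}$, so that $\epsilon D=\delta$. We first construct a pair with atom number $M$ and $F_r\le M(H+C\delta)$, such that $1-u$ and $v$ are supported in a cube of side $CD$. Let $C_1\ge4d\gamma$ be a constant to be chosen.

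If $H\ge\gamma r-C_1\delta$, we take $u=1$ and a smooth packet $v$ of width $D$. Its energy per atom is at most $\gamma r+C/D^2+CM/D^d\le\gamma r+C\delta^2$, as required.

Otherwise $r>C_1\delta/\gamma\ge2k$. We start from a pair with $F_r\le M(H+\delta)$ and apply Eq.~(\ref{slide}) with $p=r$ and $r_\tau=r-k$. Since $\overline{M_\tau}\ge(1-k)M$, some cube has $M_\tau>0$ and $F_{r-k}[u_\tau,v_\tau]\le M_\tau(H+C\delta)$. Using $F_r\le[r/(r-k)]^2F_{r-k}$ and $H\le\gamma r$, we get
\[
F_r[u_\tau,v_\tau]\le M_\tau(H+C_2\delta),
\]
with $C_2$ independent of $C_1$. We choose $C_1>C_2$. The energy per atom is then below $\gamma r$, so Eq.~(\ref{scaling}) forces $M_\tau\ge M_\tau r^\nu>M_0$. Dilation by the factor $(M/M_\tau)^{1/d}\ge1$ restores the atom number without raising the energy per atom. The dilated cube has side at most $CD$.

We now center the pair at $X_0$. On its cube, $|\eta^2-r|\le C\delta$ and $|V-V(X_0)|\le C\delta$. In the first case this gives $F_{\eta^2}\le F_r+C\delta M$ directly. In the second case the same bound follows from $F_{\eta^2}\le(1+C\delta/r)^2F_r$ and $F_r\le\gamma rM$.

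It remains to restore the $J=\int\eta^2(1-u^2)$ missing host atoms. We have $J\le CD^d$, and the Cauchy-Schwarz inequality gives $J^2\le CD^dF_{\eta^2}\le CD^dM$. The correct norm is obtained by multiplying $u^2$ by $1+t$, where $0\le t\le C\epsilon^dJ\le C\delta^d$. Since $[1-(1+t)u^2]^2\le(1-u^2)^2+t^2$, the energy rises by at most
\[
tF_{\eta^2}+\tfrac12t^2\int\eta^4\le C\delta^dM .
\]
Equation~(\ref{split}) now gives Eq.~(\ref{upper}), which completes the proof.

\section{EDGE-TO-CORE TRANSITION}

By Eq.~(\ref{concentration}), at fixed $M$ the minority atoms concentrate on the minima of $U_M$ as $\epsilon\to0$. To locate these minima, we define
\[
\alpha_\zeta=\alpha(1-\zeta),\qquad A(x)=\alpha\Big(1-\frac{2\zeta}{1+x}\Big),
\]
so that $A(x)\le A(1)=\alpha_\zeta$ on $0\le x\le1$. By the edge we mean the point $X=\hat n$ if $\zeta>0$, and the surface $|X|=1$ if $\zeta=0$.

\medskip
\noindent\textbf{Theorem 2.} \textit{If $\alpha_\zeta>\gamma$, the minima of $U_M$ lie strictly inside the host for all $M$. If $\alpha_\zeta<\min(\beta,\gamma)$, they lie on the edge for all $M$. In the window}
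\begin{equation}
\beta<\alpha_\zeta<\gamma,
\label{window}
\end{equation}
\textit{they lie on the edge for $M<M_*$ and strictly inside for $M>M_*$, where}
\begin{equation}
M_*=\inf_{0\le x<1}\frac{M_c(A(x))}{(1-x^2)^{\nu}}\in(0,\infty).
\label{Mstar}
\end{equation}
\textit{The minima jump at $M_*$ if $d=3$ or $\zeta=0$.}

\textit{For $\zeta=0$, one has $M_*=M_c(\alpha)$ and $e_0=\min\{\alpha,h(M)\}+O(\delta)$, and every ground state obeys}
\begin{align}
\big\langle\big||X|^2-1\big|\big\rangle&\le\frac{C\delta}{\min\{\alpha,h(M)-\alpha\}},&&h(M)>\alpha,\label{edge}\\
\langle|X|^2\rangle&\le\frac{C\delta}{\alpha-h(M)},&&h(M)<\alpha.\label{core}
\end{align}

For the proof, note that on $|X|\ge1$ the minimum of $U_M=V$ is $U_e=\alpha(1-\zeta)^2$, and it is attained only on the edge. For $x=|X|<1$, we have $V\ge\alpha(x-\zeta)^2=U_e-\rho A(x)$, and hence
\begin{equation}
U_M-U_e\ge\rho\,\big[h(M\rho^\nu)-A(x)\big],
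\label{radial}
\end{equation}
with equality on the ray along $\hat n$. If $\alpha_\zeta>\gamma$, the bracket is negative for $x$ near one. If $\alpha_\zeta<\min(\beta,\gamma)$, it is always positive.

In the window~(\ref{window}), the bracket is negative for $M\rho^\nu>M_c(A(x))$. It is positive for $M\rho^\nu<M_c(A(x))$, because $A<\gamma$ and $h$ is strictly decreasing below $\gamma$. This gives Eq.~(\ref{Mstar}). The value is finite because $A(x)>\beta$ near $x=1$, and it is at least $M_-(\alpha_\zeta)$.

For $d=3$, the layer $0<\rho\le(M_0/M)^2$ has $h=\gamma$, so $U_M-U_e\ge(\gamma-\alpha_\zeta)\rho>0$ there. The interior minima therefore stay a finite distance from the edge as $M\downarrow M_*$.

For $\zeta=0$, we use $U_M\ge\alpha|X|^2+h(M)\rho$, which is an equality at the center and on the edge. If $h(M)<\alpha$, this gives
\[
U_M-h(M)\ge[\alpha-h(M)]\,|X|^2 .
\]
If $h(M)>\alpha$, it gives
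\[
U_M-\alpha\ge[h(M)-\alpha]\rho+\alpha(|X|^2-1)_+ .
\]
The remaining claims follow from Theorem~1.

\medskip
Equation~(\ref{core}) is uniform in $M$, so it covers everything from a drop just above threshold to a small finite fraction $N_2/N_1$. Concavity and strict monotonicity give $|h(M)-\alpha|\ge c|M-M_*|$ near $M_*$. Without sag, the relocation is thus completed within a relative range of atom numbers of order at most $\epsilon^{1/2}$.

In physical units, the critical number is
\begin{equation}
N_*=\begin{cases}\dfrac{\hbar^2}{2m_1g_{11}}\,M_*,&d=2,\\[3mm] \dfrac{M_*}{(8\pi)^{3/2}\sqrt{n_0a_{11}^3}},&d=3,\end{cases}
\end{equation}
where $a_{ij}$ are the scattering lengths. For a horizontal planar gas, gravity gives no in-plane displacement, so $\zeta=0$. Then $N_*$ depends neither on $N_1$ nor on the in-plane frequencies at fixed $\alpha$. Inside the cloud,
\begin{equation}
U_M=h(M)+[\alpha-h(M)]\,|X|^2\qquad(d=2),
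\label{planar}
\end{equation}
so at $N_2=N_*$ the droplet is neutrally buoyant at every position.

\section{ACTIVATION BARRIER}

We next ask whether a condensate that starts on the edge can reach the ground state. We fix parameters in the window~(\ref{window}) and fix $M>M_*$.

For $d=3$, we use the order parameter $s=\langle\sqrt\rho\,\rangle$. Since $V\ge U_e-\alpha_\zeta\rho$ everywhere, Eq.~(\ref{lower}) implies
\begin{equation}
e\ge U_e+[h(Ms)-\alpha_\zeta]\langle\rho\rangle-C\epsilon^{1/2}.
\label{landau}
\end{equation}
Let $M_B$ be a point at which the following maximum is attained:
\begin{equation}
B=\max_{0\le M'\le M_c(\alpha_\zeta)}M'^2\,[h(M')-\alpha_\zeta].
\end{equation}
Then $B\ge M_0^2(\gamma-\alpha_\zeta)>0$. Because $\langle\rho\rangle\ge s^2$, every state with $Ms=M_B$ has
\begin{equation}
e\ge U_e+B/M^2-C\epsilon^{1/2}.
\label{barrier}
\end{equation}

For small $\epsilon$, the edge state of Theorem~1 has $Ms<M_B$ and $e\le U_e+C\delta$. A ground state has $e_0$ below $U_e$ by a finite amount, so Eq.~(\ref{landau}) requires $Ms>M_c(\alpha_\zeta)\ge M_B$. Every continuous path between the two must therefore climb a total energy of at least $\mu n_0\xi^3[B/M-o(1)]$. In particular, the edge state cannot reach the ground state under any continuous evolution that conserves the atom numbers and does not increase $E$.

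For $d=2$ and $\zeta=0$, a droplet meets no such barrier. Choose a compactly supported pair with $F_1/M\le h(M)+\sigma$, for any $\sigma>0$. Rescale it by Eq.~(\ref{rescale}) with $r=\rho(X_0)$, which preserves $M$ in two dimensions. Center it at $X_0$ and normalize the host as before. For any fixed $r_0>0$, this family is continuous on $\rho(X_0)\ge r_0$, and it satisfies $e\le U_M(X_0)+\sigma+o(1)$ uniformly there. By Eq.~(\ref{planar}), $U_M$ decreases all the way from the edge to the center. Since $\sigma$ and $r_0$ are arbitrary, the barrier vanishes at leading order.

\section{CRITICAL ATOM NUMBERS}

A Feshbach resonance changes $\gamma$. Since $h$ is nondecreasing in $\gamma$, so is $M_*$. For $\alpha_\zeta>\beta$, however, $M_*$ remains bounded as $\gamma\to\infty$, because the trial pair with $uv=0$ has an energy that is independent of $\gamma$ and tends to $\beta$ per atom. Beyond a finite atom number, no repulsion can expel the minority species.

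For $d=2$ and $\zeta=0$, Eq.~(\ref{lowerM}) reads
\begin{equation}
M_*\ge\frac{\kappa M_Q}{\alpha^2-\beta^2},
\label{townes}
\end{equation}
and this bound is attained as $\gamma\downarrow\alpha$. Indeed, take $v=\sqrt{M/M_Q}\,\sigma Q(\sigma y)$ and $u^2=1-\alpha v^2$ with $\sigma$ small. At $\gamma=\alpha$, the identities $\int|\nabla Q|^2=\frac12\int Q^4=M_Q$ give
\[
F_1-\alpha M=\sigma^2M\Big[\kappa-\frac{(\alpha^2-\beta^2)M}{M_Q}\Big]+O(\sigma^4).
\]
For any $M$ above the bound, this is negative for small $\sigma$, and it stays negative for $\gamma$ slightly above $\alpha$. The limit is the Townes threshold found for a uniform bath in Ref.~\cite{Bakkali}.

We now evaluate the bounds for a planar model of the trap of Ref.~\cite{Chang}. That work gives $\omega_z^{\rm Na}=2\pi\times476$~Hz, $\omega^{\rm K}/\omega^{\rm Na}\simeq1.12$, a vertical sag of $0.33~\mu$m, and $(a_{11},a_{22},a_{12})=(64.30,60.54,267)\,a_0$. We freeze the vertical motion in the oscillator ground states, whose lengths are $\ell_1=0.961~\mu$m and $\ell_2=0.680~\mu$m. The planar couplings are
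\[
g_{ij}=2\pi\hbar^2a_{ij}\Big(\frac1{m_i}+\frac1{m_j}\Big)\frac{e^{-\Delta_{ij}^2/(\ell_i^2+\ell_j^2)}}{\sqrt{\pi(\ell_i^2+\ell_j^2)}},
\]
where $\Delta_{12}$ is the sag and $\Delta_{ii}=0$. This gives $n_0\xi^2=28.2$ and
\[
\kappa=0.561,\quad\alpha=2.235,\quad\beta^2=0.746,\quad\gamma=3.46 .
\]
The mixture lies well inside the window~(\ref{window}), and Eq.~(\ref{townes}) gives $M_*>1.54$.

For an upper bound, we take $u=1-af$ and $v^2=bf^2$, where $f$ is a Gaussian of unit height whose width fixes $M$. Then
\begin{align*}
h(M)\le{}&\frac{\pi(a^2+\kappa b)}{M}+\frac2b\Big(a^2-\frac{2a^3}{3}+\frac{a^4}{8}\Big)\\
&+\gamma\Big(1-\frac{4a}{3}+\frac{a^2}{2}\Big)+\frac{\beta^2b}{4}.
\end{align*}
With $a=0.9$ and $b=1.35$, this becomes $h(M)\le4.93/M+1.563$, so $M_*<7.34$.

For a bound that holds at every $\gamma$, we take $v\propto(1-|y|^2/\ell^2)_+$ and $u=\tanh[(|y|-\ell)_+/\sqrt2]$. Then
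\begin{align*}
h(M)\le{}&\frac{\pi}{M}\Big[\frac{\ell^2}{2}+\frac{4\sqrt2}{3}\ell+\frac{2}{3}(4\ln2-1)\Big]\\
&+\frac{6\kappa}{\ell^2}+\frac{9\beta^2M}{10\pi\ell^2}.
\end{align*}
For $\ell=3.5$ and $M=31$, the right side is $2.225<\alpha$, so $M_*<31$.

\begin{table}[t]
\caption{Position of the $^{41}$K BEC in the planar model, in the TF limit, as $a_{12}$ is varied at fixed $a_{11}$ and $a_{22}$. The mixture becomes immiscible at $a_{12}\simeq67\,a_0$, and $\gamma=\alpha$ at $a_{12}\simeq172.5\,a_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc}
$a_{12}/a_0$ & Position of $^{41}$K & Critical number\\
\hline
0 to 172 & center & none\\
just above $\gamma=\alpha$ & edge, then center & $N_*\to43.6$\\
267 (background) & edge, then center & $43<N_*<210$\\
any value above 173 & edge, then center & $43<N_*<880$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects these results. At the background scattering length, the edge is the ground state only for the first 43 to 210 condensed $^{41}$K atoms. This is less than $0.5\%$ of the $4.9\times10^4$ atoms reported in Ref.~\cite{Chang}. The expected onset at the boundary and the observed core thus lie on opposite sides of one equilibrium transition.

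The theorems are exact statements about zero-temperature GP theory, but their application to that experiment is approximate. The measured radii imply $\mu\simeq0.9\,\hbar\omega_z^{\rm Na}$, so the vertical profiles are not fully frozen, and this approximation worsens as $a_{12}$ grows. The experiment has $\epsilon\simeq0.012$, and we have not evaluated the constants $C$. Its final ratio $N_2/N_1\simeq0.17$ lies beyond the small-$\delta$ regime. There the usual TF theory applies and also places $^{41}$K in the core, since $\alpha>\beta$~\cite{Timmermans}. We have not treated the thermal cloud or the kinetics of condensation.

\section{SUMMARY AND OUTLOOK}

We have derived an effective potential that fixes the position of a minority condensate in a large host, with a controlled error, for all repulsive interspecies interactions. Where the impurity criterion and the buoyancy rule conflict, each holds on one side of a critical atom number. The transition between them is activated in three dimensions and barrier-free in two. For $^{23}$Na-$^{41}$K in a planar trap, it occurs at about a hundred $^{41}$K atoms.

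These predictions could be tested by imaging small $^{41}$K condensates. In a planar gas, $N_*$ should stay fixed as the $^{23}$Na number is varied, and for $N_2$ near $N_*$ a Feshbach ramp should move the equilibrium position between center and edge. For shell experiments, the bound that is uniform in $a_{12}$ shows that stronger repulsion cannot make a large $^{41}$K surface layer the ground state in such a trap. The trap ratio or the intraspecies couplings must be changed so that $\alpha_\zeta<\beta$. The crossover between the planar and three-dimensional limits, where the barrier must first appear, remains open.

\end{document}
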